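# Colour gap of one-dimensional SU(N) cold Fermi gases at every coupling — from molecular phases to orbital quenching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attractive SU(N) fermions on a chain are expected to bind into singlet molecules of N atoms, however weak the attraction. For N ≥ 3 the lattice model is not integrable, and this expectation rests on bosonization and numerics. We prove that, for every N and every U < 0, the excitation energy is at least a constant times the colour imbalance. The constant is independent of the length, the filling and the trapping potential. Hence there is a nonzero critical colour field, and all non-singlet correlations decay exponentially, including those of Cooper pairs when N ≥ 3. We prove the same bound for the orbital pseudo-spin of the half-filled two-orbital model with isotropic orbital exchange, for every even N, every positive exchange and every U.

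## 1. Introduction

Symmetry restricts the ways in which fermions can bind. Two spin-1/2 particles can form a singlet, but an SU(N) singlet needs N particles. Alkaline-earth and ytterbium gases realize this symmetry with N up to 10. Their one-dimensional phases were reviewed by Capponi, Lecheminant and Totsuka [1].

Two parts of the picture in Ref. [1] depend on a gap in a non-Abelian sector. In the attractive single-band model, a gap for the SU(N) spin ("colour") suppresses pairing, and leaves a molecular superfluid to compete with a density wave [2]. In the two-orbital model, a positive exchange quenches the orbital pseudo-spin, and leaves the SU(N) degrees of freedom that form the spin-Peierls and topological phases [3]. At weak coupling these gaps are nonperturbative.

The Bethe ansatz gives the spin gap of the uniform N = 2 chain [4] and of the continuum gas [5]. For the lattice model with N ≥ 3, the weak-coupling form of the gap is predicted in Ref. [6]. Rigorous work has established singlet ground states and the ordering of levels [7–9], as well as gap bounds for two-component fermions on general graphs [10]. The recent purity criterion for gaps [11] requires a finite-size computation for the couplings considered. We know of no published proof of a length-independent colour gap for N ≥ 3 at arbitrary coupling.

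We prove more than a gap: the energy grows *linearly* with the imbalance. A gap alone would allow a polarized phase with the same energy density as the ground state. The linear bound excludes this.

Our starting idea comes from OpenAI's proof of exponential decay in the classical O(n) model [12] (see also Ref. [13]), which combines positivity of the measure with a fourth-order identity for noncommuting rotations. Our positivity is the Kramers positivity of auxiliary-field Monte Carlo [14]. We use no theorem of Refs. [12,13], and the quantum problem raises different difficulties. The auxiliary gauge field has only a time component, its weight is nonlocal, and a magnetic field destroys its positivity.

The paper is organized as follows. In Sec. 2 we state the single-band result and reduce it to a general criterion. Section 3 treats the two-orbital model. The criterion is proved in Sec. 4, and Sec. 5 contains concluding remarks.

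## 2. Single-band Fermi-Hubbard model

### 2.1 Definition of the model

On an open chain of $L$ sites, let

$$
H=-\sum_{x=1}^{L-1}\sum_{\alpha=1}^N t_x\big(c^\dagger_{\alpha,x}c_{\alpha,x+1}+\text{H.c.}\big)+\sum_x\epsilon_xn_x+\frac U2\sum_xn_x(n_x-1),\tag{1}
$$

with $0\le t_x\le t$. The real numbers $\epsilon_x$ are arbitrary and include the chemical potential. Let $M_\alpha$ be the number of atoms of colour $\alpha$. A multiplet is labelled by the rows $\mu_1\ge\dots\ge\mu_N$ of its Young diagram. Its *imbalance* $d=\mu_1-\mu_N$ is the largest value of $M_\alpha-M_\beta$ in the multiplet, and vanishes only for singlets.

### 2.2 Phase structure

**Theorem 1.** *Let $N\ge2$ and $U<0$. There is $\Delta>0$, depending only on $N$, $U$ and $t$, such that every multiplet of energy $E$ satisfies*

$$
E\ge E_0+\Delta\,(\mu_1-\mu_N).\tag{2}
$$

*This holds (a) in Fock space and (b) in every sector whose particle number is a multiple of $N$. In each case $E_0$ is the lowest energy in that space.*

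**Corollary 2.** *(a) If $\sum_\alpha b_\alpha=0$ and $\sum_\alpha|b_\alpha|<2\Delta$, then $H-\sum_\alpha b_\alpha M_\alpha$ has the same ground states as $H$.*

*(b) Let $A,B$ be local operators of norm one and definite fermion parity, a distance $r$ apart. Suppose that the SU(N) average of $B$ vanishes. Then $|\langle AB\rangle|\le Ce^{-r/\xi}$ in every Fock-space ground state. The constants depend only on $N,U,t$ and the sizes of the supports.*

Part (b) applies to every product of $k$ annihilation operators with $N\nmid k$. Thus superfluid quasi-order can occur only in channels with a multiple of $N$ particles.

*Proof.* Part (a) follows from $|\sum b_\alpha M_\alpha|\le\frac d2\sum|b_\alpha|$.

For (b) we follow Ref. [15]. The ground state $\Omega$ is a singlet, so $B\Omega$ and $B^\dagger\Omega$ are orthogonal to all singlets. In real time $t'$, the function $\langle AB(t')\rangle$ therefore has only frequencies $\ge\Delta$, and $\langle B(t')A\rangle$ only frequencies $\le-\Delta$. Integrating the expectation of the graded commutator against $e^{-\gamma t'^2}/2\pi i(t'-i0)$ gives $\langle AB\rangle+O(e^{-\Delta^2/4\gamma})$. For $|t'|\le r/2v$ we use the Lieb–Robinson bound $C(e^{v|t'|}-1)e^{-r}$ on the commutator [16], and the Gaussian controls the remaining times. Take $\gamma=\Delta v/r$. ∎

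### 2.3 Reduction to a positivity property

Consider a ring of $L$ finite-dimensional spin or fermion sites, with SU(2) generators $S_{a,x}$ ($a=1,2,3$) of norm at most $s$. Let

$$
H=\sum_x(h_x+h_{x,x+1}),\qquad \|h_{x,x+1}\|\le1 .
$$

Each term is Hermitian and SU(2) invariant, and all terms and generators have even fermion parity. An open chain is the case in which one bond term vanishes. Let $\mathcal H$ be a subspace invariant under all terms and all $S_{a,x}$, and let $E_0$ be the lowest energy in $\mathcal H$.

**Theorem 3.** *Let $\lambda>0$ and $H_0=H-\lambda\sum_x\mathbf S_x^2$. Suppose that, for some positive definite operator $\rho$ on $\mathcal H$,*

$$
\operatorname{Tr}_{\mathcal H}\big[\rho\,e^{-\tau_1H_0}g_1\cdots e^{-\tau_nH_0}g_n\big]\ge0\tag{P}
$$

*for all $n$, all $\tau_i\ge0$ and all site-dependent SU(2) rotations $g_i$. Then*

$$
H-E_0\ge\Delta_0\Big|\sum_xS_{3,x}\Big|\quad\text{on }\mathcal H,
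$$

*where $\Delta_0>0$ depends only on $\lambda$ and $s$.*

*Proof of Theorem 1.* Measure energies in units of $Nt$. Let $\mathbf S_x$ be the spin formed by colours 1 and 2, and put $\lambda=2|U|/3$. On each site,

$$
Un_1n_2=\lambda\mathbf S^2+\tfrac U2(n_1+n_2).
$$

Hence colours 1 and 2 do not interact with each other in $H_0$.

Apply the Trotter formula in (P), and insert the occupation basis of colours $3,\dots,N$. On an open chain their hopping propagators have nonnegative matrix elements. For each history of these colours, colours 1 and 2 are free fermions in a common real potential. They evolve by the second quantization of a matrix $\mathsf B$ on $\mathbb C^L\otimes\mathbb C^2$.

This matrix is a product of real spin-independent matrices and site-diagonal SU(2) matrices. It therefore commutes with time reversal $\Theta$, where $\Theta^2=-1$. Any such matrix has a nonnegative determinant, because its nonreal eigenvalues come in conjugate pairs and its real eigenvalues have even multiplicity [14].

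(a) Take $\rho=1$. The trace over colours 1 and 2 is $\det(1+\mathsf B)\ge0$, so (P) holds. Theorem 3 gives $E-E_0\ge\Delta_0d/2$.

(b) Let $\mathcal H$ have fixed $M_3,\dots,M_N$ and fixed even $M_1+M_2=2m$. For a $\Theta$-invariant subspace $V$ of dimension $2m$, the diagonal element of the evolution in the Slater determinant $|V\rangle$ is $\det(P_V\mathsf B|_V)\ge0$.

These Slater determinants span $\bigwedge^{2m}\mathbb C^{2L}$. Indeed, their span is invariant under the invertible matrices commuting with $\Theta$. The complexified Lie algebra of that group is $\mathfrak{gl}(2L,\mathbb C)$, which acts irreducibly. So (P) holds with $\rho=\sum_V|V\rangle\langle V|\otimes1$, summed over a finite spanning family. Therefore $E-E_0\ge\Delta_0|M_\alpha-M_\beta|/2$ whenever the multiplet has a weight with $M_\alpha-M_\beta$ even.

If $d$ is even, use the highest weight. If $d$ is odd, divisibility of the particle number by $N$ forces $N\ge3$ and $d\ge3$. One of $\mu-e_1+e_2$ and $\mu-e_2+e_N$ is then a weight, and it has $M_1-M_N=d-1\ge2d/3$. Thus $\Delta=\Delta_0/3$ works. ∎

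## 3. Two-orbital fermionic Hubbard model

Consider the $g$-$e$ model of Ref. [1] with equivalent orbitals and isotropic exchange $J=J_z$:

$$
H=-\sum_{x,m,\alpha}t_x\big(c^\dagger_{m\alpha,x}c_{m\alpha,x+1}+\text{H.c.}\big)+\sum_x\Big[\epsilon_xn_x+\frac U2(n_x-N)^2+J\,\mathbf T_x^2\Big].\tag{3}
$$

Here $m=g,e$, $0\le t_x\le t$, and $\mathbf T_x$ is the orbital pseudo-spin. The chain is open, or periodic with $L$ even.

**Theorem 4.** *Let $J>0$. Suppose that either (a) $U\le0$, or (b) $N$ is even and $\epsilon_x=0$ (the half-filled, particle-hole symmetric point). Then, in Fock space,*

$$
H-E_0\ge\Delta\Big|\sum_xT^z_x\Big|,
$$

*where $\Delta>0$ depends only on $N$, $J$ and $t$.*

A state with an odd number of atoms has half-odd-integer pseudo-spin, so there is also a single-particle gap. As in Corollary 2, the Green function and the orbital correlations decay exponentially.

*Proof.* We check (P) for $\mathbf S=\mathbf T$, $\lambda=J$ and $\rho=1$. After the Trotter formula, decouple $(n_x-N)^2$ by a Gaussian field. The trace becomes the $N$th power of the trace for one colour.

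For $U\le0$ the field is real. The one-colour trace is then a positive multiple of $\det(1+\mathsf B)\ge0$, as in Sec. 2.3.

For $U>0$ the field enters through factors $e^{i\phi(n_{g\alpha}+n_{e\alpha}-1)}$ with $\phi$ real. The antiunitary map $c_x\mapsto(-1)^xc_x^\dagger$ preserves these factors, the hopping and the orbital rotations. The one-colour trace is therefore real, and its even powers are nonnegative.

Theorem 3 now applies, after rescaling by $2Nt$. ∎

## 4. Proof of the gap criterion

Property (P) represents the chain by a positive measure on an auxiliary field, and this bounds the energy gained in a magnetic field (Sec. 4.1). Since $[S_1,S_2]=iS_3$, a slowly varying third component of the auxiliary field can be imitated by products of rapidly oscillating first and second components. Averaging over many scales makes the imitation cheap (Secs. 4.2–4.4). This improves the first bound by an arbitrarily large factor at one scale (Sec. 4.5). We then propagate the improvement to the whole chain (Sec. 4.6).

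Set $E_0=0$ and $\kappa=\sqrt{2\lambda}$. Constants $C$ depend only on $\lambda$ and $s$. We write $S_a(u)=\sum_xu(x)S_{a,x}$ and $\operatorname{Re}X=(X+X^\dagger)/2$. For a function of space, or of space and time, $|u|$ is its $L^2$ norm.

We use two standard facts. First, invariance of each term of $H$ gives, for real $g$,

$$
\big\|[S_a(g),[S_a(g),H]]\big\|\le4s^2|\nabla g|^2.\tag{4}
$$

Second, let $\alpha_t$ be the real-time evolution generated by the terms of $H$ in an interval. For even operators $A,B$ on at most two sites each, the Lieb–Robinson bound [16] reads

$$
\|[\alpha_tA,B]\|\le C\|A\|\|B\|\,e^{v|t|-\operatorname{dist}(A,B)},\tag{5}
$$

where $v$ is an absolute constant, independent of the on-site terms.

### 4.1 The auxiliary field

An *insertion* is an integrable operator-valued function $X(\tau)$ on $[-T,T]$. Let $\mathcal V(e^X)$ be the time-ordered exponential of $\int(X-H)\,d\tau$, and set

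$$
\mathcal V(X_1\cdots X_ne^X)=\partial_{z_1}\cdots\partial_{z_n}\mathcal V\big(e^{X+\sum z_iX_i}\big)\big|_{z=0}.
$$

An *expression* is an absolutely convergent sum or integral of such symbols. Products in expressions are formal and commutative. Commutators of insertions are taken at equal times.

Let $\xi_a(x,\tau)$ be independent white noises, and let $\mathcal U$ solve the Stratonovich equation

$$
\partial_\tau\mathcal U=\Big(-H_0+i\kappa\sum_{a,x}\xi_a(x,\tau)S_{a,x}\Big)\mathcal U,\qquad \mathcal U(-T)=1 .
$$

Its Itô drift is $-H$. For a complex three-component function $u$, Itô's product rule gives

$$
\mathbb E\big[:\!e^{\xi(u)}\!:\mathcal U(T)\big]=\mathcal V\big(e^{i\kappa S(u)}\big),\tag{6}
$$

where colons denote Wick ordering. We identify a function $F$ of the noise with an expression through (6) and its derivatives, so that $\mathcal V(F)=\mathbb E[F\,\mathcal U(T)]$. Wick products become formal products. So do ordinary products of functions of disjoint sets of sites.

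**Lemma 5.** *If $|F|\le F'$ pointwise, then $\|\mathcal V(F)\|\le\|\mathcal V(F')\|$.*

*Proof.* The operator $\mathcal U$ is a limit of Trotter products of the form in (P). Its adjoint is the propagator of the noise $-\xi(-\tau)$. Using $2n$ independent noises, we obtain

$$
\operatorname{Tr}\rho\,[\mathcal V(F)\mathcal V(F)^\dagger]^n\le\operatorname{Tr}\rho\,[\mathcal V(F')\mathcal V(F')^\dagger]^n .
$$

Take $2n$-th roots and let $n\to\infty$, using that $\rho$ is positive definite. ∎

For real time-independent $u$, the function $:\!e^{i\xi(u)/\kappa}\!:$ has constant modulus $\exp(2T|u|^2/4\lambda)$. Lemma 5 therefore gives a Gaussian domination bound of the Kubo–Kishi type [17]:

$$
H+S(u)+|u|^2/4\lambda\ge0 .\tag{7}
$$

### 4.2 Local expressions

Let $\Lambda$ be an interval, and let $\Lambda^+$ be $\Lambda$ together with its two neighbours. Let $\mathfrak A_\Lambda$ be the unital algebra generated by the spins and the terms of $H$ in $\Lambda$. Let $\mathcal C_\Lambda$ be the closed convex hull of the operators

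$$
S(u)+|u|^2/4\lambda+P\qquad\text{and}\qquad O^\dagger HO-H+P .
$$

Here $u$ is real and supported in $\Lambda$, $O\in\mathfrak A_\Lambda$ is unitary, and $P\ge0$.

If the $\Lambda_i^+$ are disjoint and $W_i\in\mathcal C_{\Lambda_i}$, then

$$
H+\sum_iW_i\ge0 .\tag{8}
$$

For the listed operators this is (7), conjugated by the product of the unitaries. The general case follows by convexity.

Call an insertion *admissible* if $X(\tau)\in\mathfrak A_{\Lambda^+}$ and $-\operatorname{Re}X(\tau)\in\mathcal C_\Lambda$ for all $\tau$. An *environment* is an expression $B$ whose insertions commute with $\mathfrak A_\Lambda$ and which satisfies $\|\mathcal V(e^XB)\|\le1$ for every admissible $X$. For an expression $A$ with insertions in $\mathfrak A_{\Lambda^+}$, define the seminorm

$$
\|A\|_*=\sup_{B\text{ environment}}\|\mathcal V(AB)\|.
$$

For disjoint $\Lambda_i^+$ we then have

$$
\|\mathcal V(A_1\cdots A_n)\|\le\prod_i\|A_i\|_* .\tag{9}
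$$

Indeed, (8) gives $\|\mathcal V(e^{X_1}\cdots e^{X_n})\|\le1$ for admissible $X_i$. Now replace the exponentials by the $A_i$ one at a time. At each step the other factors, divided by the bound already obtained, form an environment.

To estimate the seminorm, define for an operator $X$

$$
\nu(X)=\inf\{n>0:\ n^2|z|^2-\operatorname{Re}(zX)\in\mathcal C_\Lambda\ \text{for all }z\in\mathbb C\}.
$$

This is homogeneous. It is also subadditive, by convexity with weights $n_i/(n_1+n_2)$. Clearly $\nu(S(u))^2\le|u|^2/4\lambda$. For Hermitian $G\in\mathfrak A_\Lambda$, Taylor's formula for $e^{-iyG}He^{iyG}$ gives

$$
\nu([G,H])^2\le\tfrac12\|[G,[G,H]]\|.\tag{10}
$$

The *size* of an insertion is the infimum of $(\int\nu(X')^2d\tau)^{1/2}+\int\|X''\|d\tau$ over decompositions $X=X'+X''$. By (4) and (10), for complex $u$ and $g$,

$$
\operatorname{size}S_a(u)\le C|u|,\qquad \operatorname{size}\,[S_a(g),H]\le C|\nabla g| .
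$$

The insertion $X-\nu(X')^2-\|X''\|$ is admissible. Hence $\|e^X\|_*\le e^2$ whenever $X$ has size at most one. Cauchy's formula then gives

$$
\|X_1\cdots X_n\|_*\le e^2n^n\prod_i\operatorname{size}X_i .\tag{11}
$$

Finally, let $G(\tau)\in\mathfrak A_\Lambda$ be Lipschitz and vanish at $\pm T$. Differentiating the product of $G(\tau)$ with the propagator gives $\mathcal V\big((\dot G+[H,G]+[G,X])e^X\big)=0$. So in every environment we have the Ward identity

$$
\dot G\,X_1\cdots X_n\equiv[G,H]\,X_1\cdots X_n-\sum_iX_1\cdots[G,X_i]\cdots X_n .\tag{12}
$$

### 4.3 A rapidly oscillating cell

Take $T=2R$ and $\Lambda=\{|x|\le5R\}$, where $L\ge16R$ and $x$ is measured from an arbitrary real origin. For $j=1,\dots,k$ put

$$
r_j=2^{-j}R,\qquad \omega_j=4A_0\,j/r_j .
$$

Here $A_0$ is an absolute integer constant, fixed in Lemma 6. We assume $R$ so large that $2\omega_k\le1$. In this subsection $r=r_j$ and $\omega_j\le|\omega|\le2\omega_j$.

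A *cell* is a point $p=(x_p,\tau_p)\in(r\mathbb Z)^2$ with $|x_p|\le R$ and $|\tau_p|\le R/2$. We attach to it:

- the bump $b_p=(1-|x-x_p|/r)_+\,(1-|\tau-\tau_p|/r)_+$;
- a piecewise linear function $\chi(x)$, equal to 1 for $|x-x_p|\le3r$ and to 0 for $|x-x_p|\ge4r$;
- a function $\zeta(\tau)$, obtained by convolving the indicator of $|\tau-\tau_p|\le3r/2$ with $n=A_0j$ centred uniform densities of width $r/n$;
- the neighbourhood $\mathcal N_p=\{|x-x_p|\le6r,\ |\tau-\tau_p|\le2r\}$.

Then $\zeta=1$ for $|\tau-\tau_p|\le r$, and $\zeta=0$ for $|\tau-\tau_p|\ge2r$. Its derivatives satisfy $\|\zeta^{(m)}\|_\infty\le(2n/r)^m=(\omega_j/2)^m$ for $m\le n$. Define

$$
V=S_1(b_pe^{-i\omega\tau}),\qquad G=S_2(\chi\zeta e^{i\omega\tau}),\qquad K=[G,H].
$$

The current $K$ has size at most $C$. It is supported on the slopes of $\chi$, at a distance greater than $r$ from $V$.

**Lemma 6.** *Let $X_i=S_{a_i}(u_i)$, $i=1,\dots,m$, with $m\le3$. Suppose that, for $|\tau-\tau_p|\le2r$, each $u_i$ vanishes within distance $r$ of the support of $K$. If $A_0$ is large enough, then*

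$$
\|KX_1\cdots X_m\|_*\le C\,8^{-j}\prod_i|u_i| .
$$

*Proof.* Assume $\omega>0$; otherwise reverse $t$ below. Let $H_\Lambda$ be the sum of the terms in $\Lambda$, and $\alpha_t$ its evolution. Put $G_t=\alpha_tS_2(\chi)$ and $K_t=[G_t,H_\Lambda]=\alpha_tK_0$, for $0\le t\le t_0=r/2v$.

By (5), $\|[G_t,H-H_\Lambda]\|\le Cre^{-r/2}$. Together with (4), this gives $\|[G_t,[G_t,H]]\|\le C/r$. By (10), the insertion $\psi(\tau)K_t$ has size at most $C\|\psi\|_\infty$ whenever $\psi$ is supported in $|\tau-\tau_p|\le2r$.

Introduce

$$
\psi(\tau,t)=e^{i\omega\tau-\omega t}\sum_{l<n}\zeta^{(l)}(\tau)\frac{(it)^l}{l!},\qquad \widetilde G(\tau)=\int_0^{t_0}\psi(\tau,t)K_t\,dt .
$$

We have $\|\psi(\cdot,t)\|_\infty\le e^{-\omega t/2}$ and

$$
(\partial_\tau+i\partial_t)\psi=e^{i\omega\tau-\omega t}\,\zeta^{(n)}(\tau)\frac{(it)^{n-1}}{(n-1)!}.
$$

Since $[H_\Lambda,K_t]=-i\partial_tK_t$, integration by parts gives

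$$
\partial_\tau\widetilde G+[H,\widetilde G]=iK+\int_0^{t_0}\!\big[(\partial_\tau+i\partial_t)\psi\big]K_t\,dt-i\psi(\tau,t_0)K_{t_0}+[H-H_\Lambda,\widetilde G].
$$

The last three terms have sizes at most $C2^{-n}$, $Ce^{-\omega t_0/2}$ and $Cr^2e^{-r/2}$, respectively. By (5), $[\widetilde G,X_i]$ has size at most $Cr^2e^{-r/2}|u_i|$.

Apply (12) to $\widetilde G$, and then (11). Since $r\ge\omega r\ge4A_0j$, each of these factors is at most $Ce^{-cA_0j}$ with an absolute $c>0$. Choose $A_0$ with $cA_0\ge\log8$. ∎

Let $|u|_p$ be the $L^2$ norm of $u$ on $\mathcal N_p$, and put $\mathcal E_p=V\dot G-iS_3(b_p)$.

**Lemma 7.** *For $0\le m\le2$ and any $X_i=S_{a_i}(u_i)$ supported in $\Lambda$,*

$$
\|\mathcal E_pX_1\cdots X_m\|_*\le Cr\,8^{-j}\prod_i|u_i|+\frac C{\omega_j}\sum_i|u_i|_p\prod_{l\ne i}|u_l| .\tag{13}
$$

*Proof.* Since $[G,V]=-iS_3(b_p)$, identity (12) gives

$$
\mathcal E_pX_1\cdots X_m\equiv VKX_1\cdots X_m-\sum_iVX_1\cdots[G,X_i]\cdots X_m .
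$$

In the first term, split each $u_i$ into its parts inside and outside $\mathcal N_p$. The term containing only outside parts is covered by Lemma 6, since $|b_p|\le Cr$. Every other term contains $V$ and a spin insertion whose coefficient has norm at most $C|u_i|_p$.

In those terms, write $V=\dot G'+V'$ with $G'=S_1(i\omega^{-1}b_pe^{-i\omega\tau})$, and apply (12) to $G'$. Both $V'$ and $[G',H]$ have size at most $C/\omega_j$. The commutator $[G',S_a(u)]$ has size at most $C|u|/\omega_j$, and $[G',K]=0$. So $V$ contributes a factor $C/\omega_j$ in (11), which proves (13). ∎

### 4.4 Averaging over scales

Define a slow pulse and the corresponding noise variable:

$$
\varphi(x,\tau)=R^{-1}(1-|x|/R)_+\,\mathbf 1_{\{|\tau|\le R/2\}},\qquad Z=\xi_3(\varphi).
$$

Its variance is $\sigma^2=|\varphi|^2\le C$.

**Proposition 8.** *For every $\eta>0$ there is $R_0=R_0(\eta,\lambda,s)$ with the following property. For $R\ge R_0$ there is a real quadratic function $Y$ of the noise in $\Lambda$ such that*

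$$
\|Y-Z\|_*\le\eta,\qquad\|YZ\,-:\!Z^2\!:\|_*\le\eta,\qquad\|Y^2-:\!Z^2\!:\|_*\le\eta .
$$

The last bound is the important one. The pointwise square $Y^2$ acts like $Z^2-\sigma^2$, rather than like $Z^2$.

*Proof.* **One scale.** Draw $\omega/\omega_j$ from a fixed smooth even probability density supported in $[-2,-1]\cup[1,2]$, and denote the average by a bar. Summing over the cells of scale $j$, put

$$
Q_j=\sum_p\varphi(p)\,\overline{V\dot G},\qquad \mathcal E^{(j)}=Q_j-iS_3(\varphi).
$$

Then $\mathcal E^{(j)}=\sum_p\varphi(p)\overline{\mathcal E_p}+iS_3(\varphi_j-\varphi)$, where $\varphi_j=\sum_p\varphi(p)b_p$. The interpolation $\varphi_j$ differs from $\varphi$ only during a time $O(r_j)$, so $|\varphi_j-\varphi|\le C2^{-j/2}$.

There are $O(4^j)$ cells, and $0\le\varphi(p)\le1/R$. The sets $\mathcal N_p$ have bounded overlap, so $\sum_p|u|_p\le C2^j|u|$. Summing (13) gives, for $m=0,1$,

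$$
\|\mathcal E^{(j)}X_1\cdots X_m\|_*\le\frac Cj\prod_i|u_i| .\tag{14}
$$

In particular, $\|Q_jS_a(u)\|_*\le C|u|$.

**Two scales.** Let $l\le j$. Let $u_1,u_2$ be the coefficients of $V$ and $\dot G$ for a cell $p'$ of scale $l$. Then $|u_1|\le Cr_l$ and $|u_2|\le Cl$, so

$$
\sum_{p'}\varphi(p')|u_1||u_2|\le C\,2^ll .
$$

Each $u_i$ meets only $O(4^{j-l})$ of the sets $\mathcal N_p$ of scale $j$. Hence $\sum_p|u_i|_p\le C2^{j-l}|u_i|$. Summing (13) over $p$ and $p'$ yields

$$
\|\mathcal E^{(j)}Q_l\|_*\le C\,2^ll\,\big(4^{-j}+2^{-l}/j\big)+C2^{-j/2}\le Cl/j .\tag{15}
$$

**All scales.** Put $\Sigma=\sum_{j=1}^k1/j$, $w_j=1/(j\Sigma)$ and $Q=\sum_jw_jQ_j$. By (14),

$$
\|Q-iS_3(\varphi)\|_*+\|(Q-iS_3(\varphi))\,S_3(\varphi)\|_*\le C/\Sigma .\tag{16}
$$

Moreover, $Q_jQ_l+S_3(\varphi)^2=\mathcal E^{(j)}Q_l+iS_3(\varphi)\mathcal E^{(l)}$. So (14) and (15) give

$$
\|Q^2+S_3(\varphi)^2\|_*\le\frac C{\Sigma^2}\sum_{l\le j\le k}\frac1{jl}\Big(\frac lj+\frac1l\Big)\le\frac C\Sigma .\tag{17}
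$$

**The noise function.** The expression $Q_j$ is bilinear in $S_{1,x}(\tau)$ and $S_{2,y}(\tau')$, with the real kernel

$$
\mathsf M_j=\sum_p\varphi(p)\,b_p(x,\tau)\,\chi(y)\,\partial_{\tau'}\big[\zeta(\tau')\,\Phi(\omega_j(\tau'-\tau))\big].
$$

Here $\Phi$ is the Fourier transform of the chosen density, a Schwartz function. The point $(x,\tau)$ ranges over a box of area $O(R^2)$, and the kernel is bounded in modulus by

$$
CR^{-1}\omega_j\,(1+\omega_j|\tau-\tau'|)^{-2}\,\mathbf 1_{\{|x-y|\le5r_j\}}.
$$

For $l\le j$, the Hilbert–Schmidt product of $\mathsf M_j$ and $\mathsf M_l$ is therefore at most $Cr_j\omega_l\le Cl\,2^{l-j}$. With $\mathsf M=\sum_jw_j\mathsf M_j$, we get

$$
\|\mathsf M\|_{\rm HS}^2\le C\sum_l w_l^2\,l=C/\Sigma .\tag{18}
$$

Set $Y=-\kappa^{-1}\xi_1\mathsf M\xi_2$. Under (6), the functions $Y$, $Z$, $YZ$ and $:\!Z^2\!:$ become $\kappa Q$, $i\kappa S_3(\varphi)$, $i\kappa^2QS_3(\varphi)$ and $-\kappa^2S_3(\varphi)^2$. Wick's theorem gives

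$$
\kappa^2Y^2=\;:\!(\xi_1\mathsf M\xi_2)^2\!:+:\!\xi_1\mathsf M\mathsf M^T\xi_1\!:+:\!\xi_2\mathsf M^T\mathsf M\xi_2\!:+\,\|\mathsf M\|_{\rm HS}^2 .
$$

The first term becomes $\kappa^4Q^2$. The others have seminorm at most $C\|\mathsf M\|^2_{\rm HS}$, by the singular value decomposition and (11).

By (16)–(18), all three errors are at most $C/\Sigma$. Since the harmonic series diverges, we may choose $k$ large, and then $R_0$. ∎

### 4.5 Improved Gaussian domination

When $L/\ell\ge4$ is an integer, the tents $f_i(x)=(1-\operatorname{dist}(x,i\ell)/\ell)_+$ form a partition of unity on the ring, with $|\nabla f_i|^2\le2/\ell$. We say that $\mathcal P(\ell,h,a)$ holds if every state satisfies

$$
\langle H\rangle\ge h\sum_i\big(|\langle S_3(f_i)\rangle|-a\big)_+ .\tag{19}
$$

By symmetry, (19) then also holds for $S_1$.

**Proposition 9.** *Let $\varepsilon>0$. For every sufficiently small $\theta>0$ there is $R_0$ such that $\mathcal P\big(R,\ \kappa\theta/(64R),\ \varepsilon\theta/\kappa\big)$ holds whenever $R\ge R_0$ and $L/R$ is a multiple of 16. The allowed range of $\theta$ depends only on $\varepsilon,\lambda,s$, and $R_0$ only on $\theta,\lambda,s$.*

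*Proof.* For now let $\theta$ have either sign, with $|\theta|\le1$. Take $Y$ from Proposition 8 with $\eta=|\theta|^3$, and put $D=Z-Y$. The seminorms of $D$, $YD$ and $D^2-\sigma^2$ are at most $3|\theta|^3$. Let

$$
q=\;:\!e^{i\theta Z}\!:-\,1-i\theta Z+\tfrac12\theta^2:\!Z^2\!: .
$$

Taylor's formula gives $|q|\le C|\theta|^3(1+Z^4)$ pointwise, and Cauchy's formula gives $\|q\|_*\le C|\theta|^3$.

For $z\in\mathbb C$ put $W=Y+zD$ and

$$
F_z=1+i\theta W-\tfrac12\theta^2(W^2-z^2\sigma^2)+zq .
$$

Then $F_1=\;:\!e^{i\theta Z}\!:$ corresponds to the magnetic pulse $e^{-\kappa\theta S_3(\varphi)}$, and $\|F_1\|_*\le e^{\theta^2\sigma^2/2}$. We estimate $F_z$ on two circles.

*Large circle, $|z|=\beta>1$.* We have

$$
F_z-F_1=i\theta(z-1)D-\tfrac12\theta^2\big[2(z-1)YD+(z^2-1)(D^2-\sigma^2)\big]+(z-1)q .
$$

Hence

$$
\|F_z\|_*\le\exp\big(C\theta^2+C\beta^2|\theta|^3\big).\tag{20}
$$

*Small circle, $|z|=\delta<1$.* For complex $w$,

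$$
\big|1+iw-\tfrac12w^2\big|=\tfrac12\big|1+(1+iw)^2\big|\le1-\operatorname{Im}w+\tfrac12|w|^2 .
$$

So $|F_z|\le F_z'$ pointwise, where

$$
F_z'=1-\theta(\operatorname{Im}z)D+\tfrac12\theta^2\big[Y^2+2(\operatorname{Re}z)YD+\delta^2(D^2+\sigma^2)\big]+C|\theta|^3(1+Z^4).
$$

Up to an error of seminorm $C|\theta|^3$, this equals $:\!\cosh\theta Z\!:+\,\theta^2\delta^2\sigma^2$. The first term corresponds to the average of $e^{\pm i\kappa\theta S_3(\varphi)}$. These exponents are anti-Hermitian, and hence admissible. Thus

$$
\|F_z'\|_*\le\exp\big(C\delta^2\theta^2+C|\theta|^3\big).\tag{21}
$$

*Interpolation.* Let $I$ be a set of tent indices in one residue class modulo 16. Make the above construction around each point $iR$, $i\in I$, with $\theta_i=\pm\theta$. The regions $\Lambda_i^+$ are disjoint.

Consider the operator-valued polynomial $\Pi(z)=\mathcal V(\prod_{i\in I}F_{i,z})$. On the large circle we bound it by (9) and (20). On the small circle we use Lemma 5, then (9) and (21). Hadamard's three-circle theorem gives

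$$
\log\|\Pi(1)\|\le C|I|\,\theta^2\Big[\delta^2+|\theta|+\frac{\log(1/\delta)}{\log(\beta/\delta)}\big(1+\beta^2|\theta|\big)\Big].
$$

Choose $\delta$ small, then $\beta$ large, then $|\theta|$ small. The right side is then at most $\varepsilon\theta^2|I|$.

With $B=\kappa\sum_{i\in I}\theta_iS_3(f_i)$, we have $\Pi(1)=e^{-3RH/2}\,e^{-RH-B}\,e^{-3RH/2}$. Segal's inequality, $\|e^{A+A'}\|\le\|e^{A/2}e^{A'}e^{A/2}\|$ for Hermitian $A,A'$ [18], now gives

$$
4RH+B\ge-\varepsilon\theta^2|I| .
$$

Add these inequalities over the 16 residue classes, and choose the sets and signs optimally for the given state. ∎

### 4.6 From one scale to the whole chain

A tent of scale $2\ell$ equals $f_{2i}+\frac12(f_{2i-1}+f_{2i+1})$. Consequently

$$
\mathcal P(\ell,h,a)\ \Longrightarrow\ \mathcal P(2\ell,h,2a).\tag{22}
$$

To undo the growth of $a$, we use noncommutativity again: a small but sharply defined value of $S_3$ forces fluctuations of $S_1$ of order one.

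**Lemma 10.** *There is $C_1=C_1(s)$ such that, if $a\le10^{-3}$ and $h\ell a^3\ge C_1$, then*

$$
\mathcal P(\ell,h,a)\ \Longrightarrow\ \mathcal P\big(\ell,(1-40a)h,a/4\big).
$$

*Proof.* **Unsharp measurements.** Put $w=a/16$. Let $\gamma$ be a fixed smooth real bump, rescaled to have support in $[-w,w]$ and $\int\gamma^2=1$. We measure the commuting operators $S_3(f_i)$, $i\in I$, with the Kraus operators $\prod_{i\in I}\gamma(S_3(f_i)-y_i)$. After the outcome $y$, the state is spectrally supported where $|S_3(f_i)-y_i|\le w$.

The average over outcomes equals the average of conjugations by $\exp(i\sum_ip_iS_3(f_i))$. The $p_i$ are independent, with density $|\hat\gamma|^2$, mean zero and variance $C/w^2$. By Taylor's formula and (4), the mean energy increases by at most $C|I|/(\ell a^2)$. This is the usual IMS localization estimate, and it applies equally to $S_1$.

**First measurement.** Given a state, let $m_i=\langle S_3(f_i)\rangle$ and $I=\{i:|m_i|>a/4\}$. Measure $S_3(f_i)$ for $i\in I$. The outcomes satisfy $\mathbb E|y_i|\ge|m_i|-w$. Put $I_y=\{i\in I:|y_i|>w\}$. By (19), the resulting state satisfies

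$$
\langle H\rangle_y\ge h\sum_{i\in I_y}(|y_i|-w-a).\tag{23}
$$

**Second measurement.** For $i\in I_y$, the operator $S_3(f_i)$ has a definite sign in this state. The function $\chi_i=f_{i-1}+f_i+f_{i+1}$ equals 1 on the support of $f_i$, so $e^{i\pi S_1(\chi_i)}$ reverses that sign. Its expectation therefore vanishes. Since $|1-e^{i\pi x}|\le\pi|x|$, we obtain $\langle|S_1(\chi_i)|\rangle_y\ge1/\pi$.

Let $I_y'$ consist of $I_y$ and its neighbours. Then $|I_y'|\le3|I_y|$ and

$$
\sum_{l\in I_y'}\langle|S_1(f_l)|\rangle_y\ge|I_y|/(3\pi) .
$$

Measure $S_1(f_l)$ for $l\in I_y'$, apply (19) for $S_1$, and average over the new outcomes. This gives

$$
\langle H\rangle_y+\frac{C|I|}{\ell a^2}\ge h|I_y|\Big(\frac1{3\pi}-3(a+2w)\Big)\ge\frac{h|I_y|}{20}.\tag{24}
$$

**Combination.** Add (23) and (24) with weights $1-40a$ and $40a$. With $h'=(1-40a)h$, we obtain

$$
\langle H\rangle_y+\frac{C|I|}{\ell a^2}\ge h'\sum_{i\in I}(|y_i|-w),
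$$

because the terms with $i\notin I_y$ are nonpositive. On averaging over $y$, the right side is at least $h'\sum_{i\in I}(|m_i|-a/8)$. For large $C_1$, the total cost of the measurements is at most $h'|I|a/8$. Hence $\langle H\rangle\ge h'\sum_{i\in I}(|m_i|-a/4)$, as claimed. ∎

*Proof of Theorem 3.* Put $a_0=10^{-3}$, and choose $\varepsilon$ with $\kappa^2a_0^4/(128\varepsilon)\ge2C_1$. Take $\theta$ and $R_0$ from Proposition 9, with $\varepsilon\theta/\kappa\le a_0$. Fix $n\ge0$ by $a_0/2<2^n\varepsilon\theta/\kappa\le a_0$, and let $L_0=2^{n+5}R_0$. Write $S_3=\sum_xS_{3,x}$.

If $L<L_0$, then (7) with constant $u$ gives $H\ge\lambda S_3^2/L\ge\lambda|S_3|/(2L_0)$.

If $L\ge L_0$, choose $R\in[R_0,2R_0)$ such that $L/R$ is a power of two. Put $h_0=\kappa\theta/(64R)$ and $\ell_0=2^nR$. Proposition 9 and (22) give $\mathcal P(\ell_0,h_0,a_0)$, and our choice of $\varepsilon$ gives $h_0\ell_0a_0^3\ge2C_1$. Define

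$$
\ell_m=2^m\ell_0,\qquad a_m=2^{-m/4}a_0,\qquad h_{m+1}=(1-40a_m)h_m .
$$

Since $40\sum_ma_m<1/2$, we have $h_m\ge h_0/2$ and $h_m\ell_ma_m^3\ge C_1$ for all $m$. Lemma 10 and (22) then give $\mathcal P(\ell_m,h_m,a_m)$ by induction, up to $\ell_m=L/4$.

At that scale there are four tents, and they sum to one. Therefore

$$
\langle H\rangle\ge\tfrac12h_0\big(|\langle S_3\rangle|-4a_0\big).
$$

Apply this to joint eigenvectors of $H$ and $S_3$. The nonzero eigenvalues of $|S_3|$ are at least $1/2$, and $H\ge0$. Hence

$$
H\ge\frac{h_0}4|S_3|\ge\frac{\kappa\theta}{512R_0}|S_3| .
$$

Both this constant and $L_0$ depend only on $\lambda$ and $s$. ∎

## 5. Concluding remarks

Theorem 1 establishes the colour gap on which the attractive phases of Ref. [1] rest, for all $N$, all couplings and all fillings. It also shows that the gap survives any colour-independent trap or disorder, and that the singlet ground state survives a finite colour field.

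Theorem 4 shows that orbital quenching, which Ref. [1] derives at strong coupling, persists as a spectral gap for every isotropic $J>0$. In particular, for even $N$ at half filling, the orbital and single-particle gaps of model (3) stay open through any transition between the spin-Peierls and topological phases. This is a necessary condition for the SU(N)$_2$ criticality proposed in Ref. [3].

Our constant $\Delta$ is not optimized, and we do not recover the predicted weak-coupling law [6]. The method also gives no information about the singlet sector. The exponents of the molecular Luttinger liquid, the density-wave order at half filling and the SU(N) Haldane gap are not proved here.
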